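\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{\bf Exact Posterior Sampling for Hierarchical Indian Buffet Processes Beyond the Poisson Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a generalized hierarchical Indian buffet process (HIBP), the counts recorded for a feature are the row sums of a hidden array with an unknown number of columns. James, Lee and Pandey describe the posterior distribution given this array. They recover the array for Poisson scores, and leave open how to do so in general. We give exact samplers with worst-case guarantees. For arbitrary nonnegative integer scores and arbitrary L\'evy densities, a feature with total count $n$ costs $e^{O(\sqrt n)}$ times a polynomial. For bounded scores and for infinitely divisible exponential families, under a mild condition on the prior, a quasi-polynomial setup yields independent exact draws in expected polynomial time, for every data set. In particular, the setup for the Bernoulli and negative binomial HIBP with stable-beta priors costs $N^{O(\log^2N)}$, where $N$ is the number of customers plus the total count. The same computation gives the marginal likelihood to any relative accuracy. The key tool is a moment matching bound with small relative error at every point. Finally, we show that posterior sampling is NP-hard for general scores, and is at least as hard as the parameterized clique problem for scores in $\{0,1,2,3\}$.
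\end{abstract}

\section{Introduction}
The Indian buffet process (IBP) \cite{GG} is a prior for data in which each individual may possess many latent features. Its hierarchical version \cite{TJ} lets several groups draw on one random collection of features. James, Lee and Pandey \cite{JLP} combined this construction with the spike and slab scores of \cite{James} to obtain the generalized HIBP.

The hierarchy creates a missing data problem. Many jumps of a group's random measure sit at the same feature, and a customer reports only the sum of the scores that these jumps produce. Theorem 4.1 of \cite{JLP} describes the posterior distribution given the individual scores. Its last step, the recovery of the scores from their sums, is left open there. It is carried out for Poisson scores \cite[Theorem 5.1]{JLP}, which include the models of \cite{ZPS}, and for Bernoulli scores with one customer per group. In this work we carry it out for all nonnegative integer scores, and we bound its cost.

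The later results known to us rest on a Poisson or multinomial likelihood. The Poisson HIBP is developed further in \cite{JLP2}. Catalano and Del Sole \cite{CD} treat normalized hierarchical random measures, with an exact sampler in the gamma-gamma case. The hierarchical trait models of \cite{MCFB,BF} allow general scores, but have a single jump per feature and group, so that no sums arise. The restricted IBP \cite{DW} constrains row sums given the random measure, whereas here the row sums must be used to update that measure. We know of no earlier exact sampler with a subexponential bound, even for the beta-Bernoulli HIBP.

General tools do not give such a bound. Recursions for multivariate compound laws \cite{Sundt} use a table of at least $2^m$ entries when $m$ customers of a group display the feature. Matrices with \emph{both} margins prescribed can be counted approximately in polynomial time \cite{BBV,OAI1}. Here, however, the number of columns and their sums are unknown, and the columns carry mixture weights.

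We write $[n]=\{1,\ldots,n\}$ and $\mathbb N_0=\{0,1,\ldots\}$. Further, $|\ba|$ is the sum of the entries of a vector $\ba$, and $[z^a]F$ is a coefficient of a power series $F$.

\subsection{Outline and contributions}
Section 2 recalls the model and identifies the law to be sampled. Section 3 states the main result, Theorem~\ref{main}, and specializes it to Bernoulli, binomial and negative binomial scores. Section 4 gives the ingredients of the quasi-polynomial sampler. Section 5 shows that the qualitative features of Theorem~\ref{main} reflect real obstacles. Proofs are in the appendix.

We borrow several ideas. Trimming the states of a dynamic program goes back to \cite{IK}, and was used for counting in \cite{GKM}. Following such a program by a rejection step is an idea of Dyer \cite{Dyer}. That sums of bounded independent variables are nearly determined by a few power sums of their parameters is the theme of \cite{Roos,DP,DKT,DKS}. From \cite{DKS} we take the expansion of the logarithm of the generating function and the construction of covers one summand at a time. Those covers are in total variation, which gives no control of the likelihood when some observation is improbable. Proposition~\ref{match} controls every probability in relative terms. It is close in spirit to Barvinok's approximation of permanents \cite{Barvinok}, and its proof uses Gurvits' form of the van der Waerden inequality \cite{Gurvits}.

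\section{Generalized HIBP with integer scores}
Let $\mathrm{CRM}(\rho,B)$ be the law of $\sum_ks_k\delta_{y_k}$, where the $(s_k,y_k)$ form a Poisson process with mean $\rho(s)ds\,B(dy)$. All L\'evy densities are nonzero and integrate $\min(1,s)$. Let $F_0$ be a non-atomic probability measure. The HIBP of \cite{JLP} is
$$
B_0\sim\mathrm{CRM}(\tau_0,F_0),\qquad
\mu_j=\sum_ks_{j,k}\delta_{y_{j,k}}\,\Big|\,B_0\overset{ind}\sim\mathrm{CRM}(\rho_j,B_0),\qquad
Z^{(i)}_j=\sum_kA^{(i)}_{j,k}\delta_{y_{j,k}},
$$
for groups $j\in[J]$ and customers $i\in[M_j]$. Given the jumps, the scores $A^{(i)}_{j,k}$ are independent, with mass functions $p_j(\cdot|s_{j,k})$ on $\mathbb N_0$. The locations $y_{j,k}$ have ties, so even Bernoulli scores produce counts larger than one.

Put $\pi_j(s)=1-p_j(0|s)$ and
$$
\Phi_j=\int\big(1-[1-\pi_j(s)]^{M_j}\big)\rho_j(s)ds,\qquad \Phi=\sum_{j=1}^J\Phi_j,
$$
where we assume $0<\Phi_j<\infty$. Let $\Psi_0(t)=\int(1-e^{-\lambda t})\tau_0(\lambda)d\lambda$. For $x\ge1$ and a nonzero column $\ba\in\mathbb N_0^{M_j}$, set
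\begin{equation}\label{weights}
\Psi_0^{(x)}(t)=\int\lambda^xe^{-\lambda t}\tau_0(\lambda)d\lambda,\qquad
V_x=\Psi^{(x)}_0(\Phi),\qquad
w_j(\ba)=\int\prod_{i=1}^{M_j}p_j(a_i|s)\,\rho_j(s)ds.
\end{equation}

\subsection{Properties}
We use the following results of \cite{JLP}.

\begin{prop}[{\cite[Propositions 2.1--2.3, Theorems 3.1 and 4.1]{JLP}}]\label{known}
The HIBP has the following representation.
\begin{enumerate}
\item There are $\varphi\sim\mathrm{Poisson}(\Psi_0(\Phi))$ observed features, with labels $\tilde Y_l\overset{iid}\sim F_0$ and iid arrays $\bA_l$. The array $\bA_l$ has $X_{j,l}$ nonzero columns in group $j$, where
$$
\mathbb P(X_{j,l}=x_j,\ j\in[J])=\frac{V_x}{\Psi_0(\Phi)}\prod_{j}\frac{\Phi_j^{x_j}}{x_j!},\qquad x=\sum_jx_j\ge1 .
$$
Given these numbers the columns $\ba_{j,k,l}$ are independent, with mass functions $w_j/\Phi_j$. The observed vector $(Z^{(i)}_j(\{\tilde Y_l\}),i\in[M_j])$ is $\sum_k\ba_{j,k,l}$.
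\item Given the labels and the arrays,
$$
B_0\overset d=B_{0,J}+\sum_{l}H_l\delta_{\tilde Y_l},\qquad
\mu_j\overset d=\mu_j'+\sum_{l}\sum_{k=1}^{X_{j,l}}S_{j,k,l}\delta_{\tilde Y_l},
$$
jointly. Here $B_{0,J}\sim\mathrm{CRM}(e^{-\lambda\Phi}\tau_0,F_0)$, the density of $H_l$ is proportional to $\lambda^{\sum_jX_{j,l}}e^{-\lambda\Phi}\tau_0(\lambda)$, and the density of $S_{j,k,l}$ is proportional to the integrand of $w_j(\ba_{j,k,l})$. These variables are independent, and given them the $\mu'_j$ are independent $\mathrm{CRM}([1-\pi_j]^{M_j}\rho_j,B_0)$.
\end{enumerate}
\end{prop}

\subsection{The latent array}
By item 1 the arrays are independent given the data, so we fix one feature and drop $l$. Its counts are $\bn=(\bn_j,j\in[J])$, with $\bn_j=(n_{j,i},i\in[M_j])$. An array $\bA=(\ba_{j,k},k\in[x_j],j\in[J])$ of nonzero columns is \emph{compatible} if $\sum_k\ba_{j,k}=\bn_j$ for every $j$. By Bayes' rule, a compatible array has posterior probability
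\begin{equation}\label{target}
\mathbb P(\bA\,|\,\bn)=\frac{\cW(\bA)}{\Xi(\bn)},\qquad
\cW(\bA)=V_x\prod_{j=1}^J\frac1{x_j!}\prod_{k=1}^{x_j}w_j(\ba_{j,k}),
\end{equation}
where $\Xi(\bn)$ is the sum of $\cW$ over compatible arrays. The marginal likelihood of $r$ features with counts $\bn^{(1)},\ldots,\bn^{(r)}$ is $e^{-\Psi_0(\Phi)}\prod_l\Xi(\bn^{(l)})/r!$.

Item 2 involves only laws that are familiar from the non-hierarchical IBP. The problem is therefore to draw from \eqref{target} and to evaluate $\Xi(\bn)$, a sum which can have $n!$ or more terms when the total count is $n$. For Poisson scores the posterior of $(x_j)$ depends only on the totals $|\bn_j|$, which is what makes that case tractable. This fails for Bernoulli scores: the counts $(2,0)$ require two columns, whereas $(1,1)$ may come from one.

\section{Exact sampling of the HIBP posterior}
Write
$$
n=\sum_j|\bn_j|,\qquad d=\max_{j,i}n_{j,i},\qquad N=n+\sum_jM_j,\qquad \Lambda=\Phi\,V_{n+1}/V_n .
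$$
Call group $j$ \emph{active} if $\bn_j\ne\mathbf0$. The other groups enter \eqref{target} only through $\Phi$. We single out two classes of scores, each with a condition number $\kappa_j\geq1$.

\begin{description}
\item[(B) Bounded scores.] The scores lie in $\{0,\ldots,D_j\}$, and $w_j(\ba)>0$ for every nonzero column with such entries. Let $\kappa_j$ be the largest ratio $w_j(\ba)/w_j(\bb)$ of two such columns that differ in at most one entry.

\item[(ID) Infinitely divisible exponential families.] For some function $u=u(s)>0$,
$$
p_j(a|s)=\frac{h_au^a}{h(u)},\qquad h(z)=\sum_{a\geq0}h_az^a=\exp\Big(\sum_{i\ge1}\chi_iz^i\Big),\qquad \chi_1=1,\quad \chi_i\ge0,
$$
where $h$ and $u$ may depend on $j$. With $\omega_c=\int u^ch(u)^{-M_j}\rho_j(s)ds$, let $\kappa_j=\max\{1,\omega_1/\omega_2,\omega_{n+1}/\omega_n\}$. For this class put $D_j=1$.
\end{description}
In (ID) any $\chi_1>0$ is reduced to $\chi_1=1$ by rescaling $u$. Poisson scores have $h(z)=e^z$. Negative binomial scores $\binom{\varsigma+a-1}{a}s^a(1-s)^\varsigma$, with $\varsigma>0$, have $h(z)=(1-z/\varsigma)^{-\varsigma}$ and $u=\varsigma s$.

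Cost is the number of arithmetic operations, comparisons, uniform draws and evaluations of model constants. These constants are the $h_a$, the one-dimensional integrals $\Phi_j$ and \eqref{weights}, and the one-dimensional integrals over grid cells in Appendix~\ref{app:models}. For Bernoulli scores and a stable-beta prior the last are incomplete beta functions.

\begin{thm}\label{main}
Consider an HIBP with scores in $\mathbb N_0$, and any counts $\bn$ with $\Xi(\bn)>0$.
\begin{enumerate}
\item With no further assumption, $\Xi(\bn)$ can be computed exactly, and an exact draw from \eqref{target} can be made, at cost
$$N^{O(1)}\min\big\{e^{O(\sqrt n)},\,(n+1)^{3d}\big\}.$$
The implied constants are absolute.
\end{enumerate}
Suppose now that each active group is of class (B) or (ID). With maxima over the active groups, put $D=\max_jD_j$ and $\cN=N+\Lambda+\max_j\kappa_j$. There is a constant $C_D$, depending only on $D$, such that the following hold.
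\begin{enumerate}\setcounter{enumi}{1}
\item After a deterministic setup of cost $\exp(C_D\log^{2D+1}\cN)$, independent exact draws from \eqref{target} can be made at expected cost $\cN^{C_D}$ each.
\item For $0<\eps<1$, a number $\hat\Xi$ with $|\log(\hat\Xi/\Xi(\bn))|\le\eps$ can be computed deterministically at cost $\exp(C_D\log^{2D+1}(\cN/\eps))$.
\end{enumerate}
Drawing one array for each feature, and then applying item 2 of Proposition~\ref{known}, gives exactly the posterior law of $(B_0,\mu_1,\ldots,\mu_J)$.
\end{thm}

Item 1 is polynomial when the individual counts are bounded, and also when $n=O(\log^2N)$. Items 2 and 3 place no restriction on the counts, which need not be typical of the model.

\subsection{Bernoulli, binomial and negative binomial HIBP}
For the usual priors $\cN$ is polynomial in $N$, whatever the law of $B_0$.

\begin{cor}\label{standard}
Fix an HIBP with an arbitrary $\tau_0$. Suppose that each $\rho_j$ lives on $(0,1)$ and satisfies $\rho_j(s)\ge c_0\{s(1-s)\}^{b}$ for some $c_0>0$ and $b\ge0$. This includes the beta and stable-beta densities $\theta s^{-1-\alpha}(1-s)^{\beta+\alpha-1}$ of \cite{TJ,TG}.
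\begin{enumerate}
\item If each group has Bernoulli or negative binomial scores, then for all $(M_j)$ and all counts the setup costs $N^{O(\log^2N)}$, and each exact draw has expected cost $N^{O(1)}$.
\item For $\mathrm{Binomial}(D,s)$ scores the same holds with a setup cost of $N^{O(\log^{2D}N)}$.
\end{enumerate}
The implied constants depend only on the model.
\end{cor}

\begin{rem}
These are worst-case bounds with large constants, and we make no claim about speed in practice. Continuous slabs are not covered. We do not know whether the setup in item 1 of Corollary~\ref{standard} can be made polynomial.
\end{rem}

\section{Construction of the quasi-polynomial sampler}
Given the jumps located at a feature, the counts in a group are iid, and their generating function is the product of those of the individual scores. The likelihood sees the jumps only through this product. We shall show that, up to small relative errors, there are few such products.

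\subsection{From covers to exact draws}
For power series with nonnegative coefficients put
$$
\Delta(F,\tilde F)=\inf\big\{t\ge0:\ e^{-t}[z^a]F\le[z^a]\tilde F\le e^t[z^a]F\ \text{ for }0\le a\le n\big\}\in[0,\infty].
$$
This is symmetric and satisfies the triangle inequality. Since multiplication involves no cancellation,
\begin{equation}\label{contract}
\Delta(FG,\tilde F\tilde G)\le\Delta(F,\tilde F)+\Delta(G,\tilde G).
\end{equation}

An \emph{$\eps$-model} for an active group $j$ is a finite set $\cG_j$ of types. Each type $g$ has a mass $\nu_g\ge0$ and a series $f_g=\sum_af_{g,a}z^a$, with $f_{g,0}=1$ and $f_{g,a}\ge0$. We require that $w'_j(\ba)=\sum_{g\in\cG_j}\nu_g\prod_if_{g,a_i}$ satisfy
\begin{equation}\label{model}
e^{-\eps/n}w_j(\ba)\le w_j'(\ba)\le e^{\eps/n}w_j(\ba)\qquad\text{for all nonzero }\ba\le\bn_j .
\end{equation}
Put $\bar\nu_j=\sum_{g\in\cG_j}\nu_g$. Let $Q_j(T,\eta)$ be the least number of sets of $\Delta$-diameter at most $\eta$ that cover all products of at most $T$ of the $f_g$, repetitions allowed.

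\begin{prop}\label{engine}
Let $0<\eps\le1/8$, and let an $\eps$-model be given for each active group. Put
$$
\nu=\sum_j\bar\nu_j,\qquad T=n+\Big\lceil\frac{\nu\Lambda}{\eps\Phi}\Big\rceil,\qquad \eta=\frac{\eps}{NT},\qquad Q=\max_jQ_j(T,\eta).
$$
\begin{enumerate}
\item A deterministic setup, of cost polynomial in $N$, $T$, $\max_j|\cG_j|$ and $Q$, returns $\hat\Xi$ with $|\log(\hat\Xi/\Xi(\bn))|\le4\eps$.
\item Thereafter each independent exact draw from \eqref{target} has expected cost polynomial in $N$, $T$, $\max_j|\cG_j|$ and $\log Q$.
\end{enumerate}
\end{prop}
The algorithm does not need to know a cover. The number $Q$ appears only in its analysis.

\subsection{Moment matching with relative error}
For $v_1,\ldots,v_x\in[0,1/4]^D$ let
$$
P_v(y_0,\ldots,y_D)=\prod_{k=1}^x\Big(y_0+\sum_{a=1}^D(1+v_{k,a})y_a\Big).
$$
We use multi-index notation for powers and factorials.

\begin{prop}\label{match}
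Let $K$ be an integer with $\gamma:=(2x+2)2^{-K}\le1$. Suppose that two lists $v,\tilde v$ of $x$ points of $[0,1/4]^D$ satisfy
$$
\Big|\sum_kv_k^\beta-\sum_k\tilde v_k^\beta\Big|\le4^{-K}\qquad\text{for all }\beta\in\mathbb N_0^D\text{ with }|\beta|\le K .
$$
Then for every monomial $y^m$,
$$
\big|[y^m]P_{\tilde v}-[y^m]P_v\big|\le2\gamma(x+1)^D\,[y^m]P_v .
$$
\end{prop}

Thus power sums of logarithmic order determine all coefficients, including those that are exponentially small compared with the largest. This handles class (B) in the next result. Class (ID) needs a separate, simpler argument.

\begin{prop}\label{models}
In the setting of items 2 and 3 of Theorem~\ref{main}, let $0<\eps\le1/8$. Each active group has an $\eps$-model with the following properties, where $C'_D$ depends only on $D$.
\begin{enumerate}
\item The size $|\cG_j|$, the ratio $\bar\nu_j/\Phi_j$ and the cost of constructing the model are at most $(\cN/\eps)^{C'_D}$.
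\item For $T\ge1$ and $0<\eta<1$, we have $\log Q_j(T,\eta)\le C'_D\log^{2D+1}\big(\cN T/(\eps\eta)\big)$.
\end{enumerate}
\end{prop}

\section{Hardness of posterior sampling for general HIBP}
Every HIBP can be coupled to a Poisson HIBP \cite[Proposition 3.2]{JLP}, and one might hope that the tractability of the Poisson posterior carries over. We show that this would have strong consequences, even with one group and the most familiar priors.

A \emph{tabulated model} has $J=1$, $\tau_0(\lambda)=\lambda^{-1}e^{-\lambda}$, and $\rho(s)=s^{-1}$ on $(0,1)$. Its scores are specified by a list $p_1,\ldots,p_m$ of finitely supported rational mass functions. The score has law $p_v$ if $\lceil-m\log s\rceil=v\le m$, and is zero for all other $s$. Thus
\begin{equation}\label{tab}
w(\ba)=\frac1m\sum_{v=1}^m\prod_ip_v(a_i),\qquad \Phi\le1,\qquad V_x=\frac{(x-1)!}{(1+\Phi)^x},\qquad\Lambda\le n .
\end{equation}
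An \emph{approximate sampler} is a randomized Turing machine that reads the list and the counts, the latter in unary, and outputs an array whose law is within $1/4$ of \eqref{target} in total variation.

\begin{thm}\label{hard}
The following hold for tabulated models.
\begin{enumerate}
\item Suppose that an approximate sampler runs in time $\mathsf t(n)$ times a polynomial in the input length, with $\mathsf t$ nondecreasing. Then the vertex cover number of a graph with $E$ edges can be found, with probability at least $2/3$, in time $\mathsf t(2E^2)E^{O(1)}$.
\item Suppose that a polynomial time approximate sampler exists for models of class (B) with $D=3$ and $\kappa\le64$. Then the existence of a $k$-clique in a graph with $q$ vertices can be decided, with probability at least $2/3$, in time $f(k)q^{C}$. Here $f$ is computable and $C$ does not depend on $k$.
\end{enumerate}
\end{thm}

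Vertex cover is NP-complete \cite{Karp}. By item 1, a quasi-polynomial sampler for all scores would therefore give randomized quasi-polynomial algorithms for all of NP. The parameterized clique problem is W[1]-complete \cite{DF}. By item 2, a polynomial time sampler for the class treated in item 2 of Theorem~\ref{main} would give randomized fixed-parameter algorithms for all of W[1].

\begin{rem}
Such reductions are often turned into sharp lower bounds by assuming the exponential time hypothesis. A refutation of that hypothesis has been announced \cite{OAI2}. We have not examined it, and Theorem~\ref{hard} does not depend on the hypothesis.
\end{rem}

\appendix
\renewcommand\thesubsection{\thesection.\Roman{subsection}}
\section{Proofs and discussions}
We use repeatedly that moment sequences of positive measures on $(0,\infty)$ are log-convex, by the Cauchy--Schwarz inequality. In particular $V_{x+1}/V_x$ and $\omega_{c+1}/\omega_c$ are nondecreasing.

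\subsection{Proof of Theorem~\ref{main}, item 1}\label{app:general}
Let $W_j(x,\mathbf m)$ be the sum of $\prod_kw_j(\ba_k)$ over lists of $x$ nonzero columns with sum $\mathbf m$, so that $W_j(0,\mathbf m)=\mathbb I_{\{\mathbf m=\mathbf0\}}$. Then
\begin{equation}\label{combine}
\Xi(\bn)=\sum_{x=1}^nV_x\,[y^x]\prod_{j=1}^J\Big(\sum_{x_j=0}^nW_j(x_j,\bn_j)\frac{y^{x_j}}{x_j!}\Big).
\end{equation}
Given the $W_j$, this is evaluated by $J$ polynomial multiplications. The same computation samples $(x_j)$. One draws $x$ in proportion to the terms of \eqref{combine}, and then $x_J,x_{J-1},\ldots,x_1$ in turn from the stored partial products.

It remains to treat one group, whose index we drop. The \emph{shape} of a vector is the multiset of its nonzero entries. Both $w$ and $W(x,\cdot)$ depend only on the shape. All shapes that occur lie in the set $\mathcal S$ of partitions of integers at most $n$ into at most $M$ parts, each at most $d$. By counting multiplicities, and by the classical bound $e^{\pi\sqrt{2n/3}}$ on the number of partitions of $n$,
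$$|\mathcal S|\le\min\big\{(n+1)^d,\ (n+1)e^{\pi\sqrt{2n/3}}\big\}.$$

Fix a vector $\mathbf m$ with shape in $\mathcal S$. Let $C_i(\alpha,\beta)$ count the vectors $(a_1,\ldots,a_i)\le(m_1,\ldots,m_i)$ of shape $\alpha$ for which $(m_1-a_1,\ldots,m_i-a_i)$ has shape $\beta$. Then $C_0(\alpha,\beta)=\mathbb I_{\{\alpha=\beta=\emptyset\}}$ and
\begin{align}
C_i(\alpha,\beta)&=\sum_{a=0}^{m_i}C_{i-1}\big(\alpha\setminus a,\ \beta\setminus(m_i-a)\big),\label{recC}\\
W(x,\mathbf m)&=\sum_{\alpha\ne\emptyset}\sum_\beta C_M(\alpha,\beta)\,w(\alpha)\,W(x-1,\beta).\label{recW}
\end{align}
Here $\alpha\setminus a$ removes one copy of $a$. Removing $0$ does nothing, and a term vanishes if a positive part to be removed is absent. Taking one $\mathbf m$ of each shape, we obtain all values of $W$ at cost $N^{O(1)}|\mathcal S|^3$.

To draw the first of $x$ columns with sum $\mathbf m$, choose $(\alpha,\beta)$ in proportion to the terms of \eqref{recW}. Then run \eqref{recC} backwards to choose uniformly among the $C_M(\alpha,\beta)$ columns. Subtract the column from $\mathbf m$ and repeat. This stays within the same cost.\qed

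\subsection{Proof of Proposition~\ref{engine}}\label{app:engine}
Throughout, $j$ ranges over the active groups, and series are stored up to degree $n$. For a word $\bg=(g_1,\ldots,g_t)$ of types in $\cG_j$, put $\nu_\bg=\prod_k\nu_{g_k}$ and $F_\bg=\prod_kf_{g_k}$. Let
$$L_j(F)=\prod_{i=1}^{M_j}[z^{n_{j,i}}]F,\qquad U_t=\Psi_0^{(t)}(\Phi+\nu).$$

\emph{Step 1: adding zero columns.} The requirement that columns be nonzero makes the rows dependent, so we remove it. A \emph{padded array} consists, for each $j$, of a word $\bg_j$ of some length $t_j$ and an $M_j\times t_j$ matrix $(a_{j,i,k})$ over $\mathbb N_0$ with row sums $\bn_j$. Zero columns are allowed, and $t=\sum_jt_j\le T$. Give it the weight
\begin{equation}\label{padded}
U_t\prod_j\frac{\nu_{\bg_j}}{t_j!}\prod_{i,k}f_{g_{j,k},\,a_{j,i,k}} .
\end{equation}
Forgetting the types and deleting the zero columns leaves a compatible array $\bA$. Summed over its type, a nonzero column contributes $w'_j$ and a zero column contributes $\bar\nu_j$. The zero columns can be placed in $\prod_j\binom{t_j}{x_j}$ ways. By the multinomial theorem, the padded arrays that reduce to $\bA$ have total weight
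\begin{equation}\label{reduce}
V'_x\prod_j\frac1{x_j!}\prod_kw'_j(\ba_{j,k}),
\end{equation}
where
$$
V_x'=\sum_{y=0}^{T-x}\frac{\nu^y}{y!}U_{x+y}=\int\lambda^xe^{-\lambda\Phi}\,\mathbb P\big(\mathrm{Poisson}(\lambda\nu)\le T-x\big)\tau_0(\lambda)d\lambda .
$$
For $x\in[n]$ we have $V_{x+1}\le V_x\Lambda/\Phi$. Markov's inequality and the choice of $T$ now give
\begin{equation}\label{trunc}
0\le V_x-V'_x\le\frac{\nu V_{x+1}}{T-n+1}\le\eps V_x .
\end{equation}

\emph{Step 2: trimming.} For each $j$ let $\cR_0=\{1\}$. For $t\in[T]$ choose greedily a maximal subset $\cR_t$ of $\{Ff_g:F\in\cR_{t-1},\,g\in\cG_j\}$ whose pairwise distances exceed $\eta$. A set of diameter at most $\eta$ contains at most one of its elements, so $|\cR_t|\le Q$. By maximality we can fix, for each pair $(F,g)$, an arrow labelled $g$ from $F$ to an element of $\cR_t$ within distance $\eta$ of $Ff_g$.

Following the arrows of a word $\bg$ leads from $1$ to some $\hat F_\bg\in\cR_t$. By \eqref{contract} and induction, $\Delta(F_\bg,\hat F_\bg)\le t\eta$. Hence $L_j(F_\bg)$ and $L_j(\hat F_\bg)$ vanish together. When none of them vanishes,
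\begin{equation}\label{trim}
e^{-\eps}\le\prod_j\frac{L_j(F_{\bg_j})}{L_j(\hat F_{\bg_j})}\le e^{\eps},
\end{equation}
because $\sum_jM_jt_j\eta\le\eps$.

\emph{Step 3: the proposal.} Draw words $(\bg_j)$ of total length $t\in[T]$ with probability
\begin{equation}\label{proposal}
\frac{U_t}{\hat\Xi}\prod_j\frac{\nu_{\bg_j}}{t_j!}L_j(\hat F_{\bg_j}),
\end{equation}
where $\hat\Xi$ is the normalizing constant. To do so, let $b_t(F)$ be the sum of $\nu_\bg$ over the words of length $t$ that lead to $F\in\cR_t$. Then $b_0(1)=1$, and $b_t(F)$ is the sum of $b_{t-1}(F^-)\nu_g$ over the arrows $(F^-,g)$ into $F$. Apply the method of \eqref{combine}, up to degree $T$, with $U_t$ in place of $V_x$ and $\sum_Fb_{t_j}(F)L_j(F)$ in place of $W_j$. This gives $\hat\Xi$ and a draw of the lengths. In each group, draw the end point in proportion to $b_{t_j}(F)L_j(F)$, and then draw the arrows backwards in proportion to $b_{t-1}(F^-)\nu_g$. Cumulative sums are stored during the setup, so each choice is a binary search.

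Given the words, draw the rows independently. Row $(j,i)$ has probability proportional to $\prod_kf_{g_{j,k},a_{j,i,k}}$ among the rows with sum $n_{j,i}$. It is drawn one entry at a time from the partial products of $F_{\bg_j}$. The normalizing constants of the rows of group $j$ multiply to $L_j(F_{\bg_j})$. The setup and a single proposal have the costs stated in the proposition.

\emph{Step 4: rejection.} Let $\bA$ be the reduction of the proposed padded array, and compute
$$
R=\frac{V_x}{V_x'}\ \prod_j\frac{L_j(F_{\bg_j})}{L_j(\hat F_{\bg_j})}\ \prod_{j,k}\frac{w_j(\ba_{j,k})}{w'_j(\ba_{j,k})} .
$$
There are at most $n$ nonzero columns, so \eqref{model}, \eqref{trunc} and \eqref{trim} give
$$e^{-2\eps}\le R\le e^{2\eps}/(1-\eps)\le e^{4\eps}<2.$$
The probability of a padded array, multiplied by the middle factor of $R$, equals its weight \eqref{padded} divided by $\hat\Xi$. Also $w_j$ and $w_j'$ vanish together. Hence, by \eqref{reduce}, for every compatible $\bA_0$,
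$$
\mathbb E\big[R\,\mathbb I_{\{\bA=\bA_0\}}\big]=\cW(\bA_0)/\hat\Xi .
$$
Summing over $\bA_0$ gives $\Xi(\bn)/\hat\Xi=\mathbb ER$, which proves item 1. For item 2, accept $\bA$ with probability $R/2$, and otherwise propose again. An accepted array has exactly the law \eqref{target}, and the acceptance probability is at least $e^{-1/4}/2>1/3$.\qed

\subsection{Proof of Proposition~\ref{match}}
We may assume $x\ge1$ and $|m|=x$. Put $\mathrm{cap}=\inf_rP_v(r)/r^m$, the infimum being over positive vectors $r=(r_0,\ldots,r_D)$. By homogeneity it may be restricted to $|r|=1$. We show that
\begin{equation}\label{two}
\big|[y^m](P_{\tilde v}-P_v)\big|\le2\gamma\,\mathrm{cap}\qquad\text{and}\qquad \mathrm{cap}\le(x+1)^D[y^m]P_v .
\end{equation}

Fix a positive $r$ with $|r|=1$, and a complex vector $y$ with $|y_a|=r_a$. Let $b_k=\sum_{a\ge1}v_{k,a}y_a$ and $G(\ell)=\prod_k(\ell+b_k)$, and define $\tilde b_k$ and $\tilde G$ from $\tilde v$. Then $|b_k|,|\tilde b_k|\le1/4$. By the multinomial theorem, $\sigma_i=\sum_k(\tilde b_k^{\,i}-b_k^i)$ satisfies $|\sigma_i|\le4^{-K}$ for $i\le K$. For every $i$ we have $|\sigma_i|\le2x4^{-i}$. So for $|\ell|\ge1/2$,
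$$
\frac{\tilde G(\ell)}{G(\ell)}=\exp\sum_{i\ge1}\frac{(-1)^{i-1}\sigma_i}{i\,\ell^i},\qquad
\sum_{i\geq1}\frac{|\sigma_i|}{|\ell|^i}\le4^{-K}2^{K+1}+2x2^{-K}=\gamma .
$$
As $\gamma\le1$, it follows that $|\tilde G(\ell)-G(\ell)|\le2\gamma|G(\ell)|$ for $|\ell|\ge1/2$. On the circle $|\ell|=1/2$ this is at most $2\gamma(3/4)^x$. By the maximum principle, $|\tilde G-G|\le2\gamma$ throughout the disc $|\ell|\le1/2$.

Now take $\ell=\sum_{a=0}^Dy_a$, so that $G(\ell)=P_v(y)$ and $\tilde G(\ell)=P_{\tilde v}(y)$. Both $|P_v(y)|$ and $1$ are at most $P_v(r)$. In either case, therefore, $|P_{\tilde v}(y)-P_v(y)|\le2\gamma P_v(r)$. Cauchy's estimate on the torus $|y_a|=r_a$, followed by minimization over $r$, gives the first half of \eqref{two}.

For the second half we use \cite[Corollary 2.5]{Gurvits}, applied to a product of linear forms. It states that an $x\times x$ matrix $(g_{kl})$ with positive entries satisfies
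$$
\mathrm{per}(g_{kl})\ge\frac{x!}{x^x}\ \inf_{t_1,\ldots,t_x>0}\frac{\prod_k\sum_lg_{kl}t_l}{t_1\cdots t_x}.
$$
Put $v_{k,0}=0$, and take the matrix in which the column $(1+v_{k,a})_{k\in[x]}$ appears $m_a$ times. Its permanent is $m!\,[y^m]P_v$. Let $r_a$ be the sum of the $t_l$ over the copies of column $a$. The numerator above is $P_v(r)$. By the inequality of arithmetic and geometric means, the denominator is at most $\prod_{a:m_a>0}(r_a/m_a)^{m_a}$. Moreover $P_v(r)\ge r^m\,\mathrm{cap}$, by continuity if some $r_a=m_a=0$. Hence
$$
[y^m]P_v\ge\frac{x!}{m!}\prod_a\Big(\frac{m_a}x\Big)^{m_a}\mathrm{cap}.
$$
The factor before $\mathrm{cap}$ is the probability of $m$ under the multinomial law with parameters $x$ and $m/x$. This outcome is a mode, since $m_a^i/i!$ is largest at $i=m_a$. There are at most $(x+1)^D$ outcomes, so the factor is at least $(x+1)^{-D}$.\qed

\subsection{Proof of Proposition~\ref{models}}\label{app:models}
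We drop the index $j$, except in $\Phi_j$.

\subsubsection{The model for class (B)}
Let $\delta=1/\lceil3DM\kappa n/\eps\rceil$. The number $\kappa$ is found by inspecting the at most $(M+1)^D$ shapes of columns. Values of $s$ with $\pi(s)=0$ contribute nothing and are ignored.

First we trade the many small jumps for fewer, larger ones. Put
$$
\theta(s)=\min\{1,\pi(s)/\delta\},\qquad q_0(s)=p(0|s),\qquad q_a(s)=p(a|s)/\theta(s)\quad(a\in[D]).
$$
Then $\sum_{a\ge1}q_a=\max\{\pi,\delta\}$ and $\int\theta\rho\le\Phi_j/\delta$. Let $\bar w(\ba)=\int\prod_iq_{a_i}\,\theta\rho$. If $\ba$ has $c\ge1$ nonzero entries, this integrand is $\theta^{1-c}$ times that of $w(\ba)$. So $\bar w\ge w$, with equality for $c=1$.

Let $c\ge2$, and say $a_1\ne0$. The two integrands agree where $\pi\ge\delta$. Where $\pi<\delta$ we have $p(0|s)\ge1/2$, and the integrand of $\bar w(\ba)$ is at most
$$\delta^{c-1}p(a_1|s)p(0|s)^{M-c}\rho(s)\le(2\delta)^{c-1}p(a_1|s)p(0|s)^{M-1}\rho(s).$$
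Since $w(a_1,0,\ldots,0)\le\kappa^{c-1}w(\ba)$ and $2\delta\kappa\le1$, we obtain
\begin{equation}\label{wbar}
w\le\bar w\le(1+2\delta\kappa)w\quad\text{on nonzero columns.}
\end{equation}

Next let $q'_a(s)$ be the least multiple of $\delta^2$ that strictly exceeds $q_a(s)$, and put $w'(\ba)=\int\prod_iq'_{a_i}\,\theta\rho$. We have $q_a\le q'_a\le q_a+\delta\sum_{b\ge1}q_b$. Expanding the product gives
$$
\bar w(\ba)\le w'(\ba)\le\sum_{I\subseteq[M]}\delta^{|I|}\sum_{\bb}\bar w(\bb),
$$
where $\bb$ agrees with $\ba$ outside $I$ and has entries in $[D]$ on $I$. Changing $\ba$ into $\bb$ one entry at a time never produces the zero column, so $w(\bb)\le\kappa^{|I|}w(\ba)$. With \eqref{wbar},
$$
w(\ba)\le w'(\ba)\le(1+2\delta\kappa)(1+D\delta\kappa)^Mw(\ba)\le e^{\eps/n}w(\ba).
$$

The types are the possible values $g=(q'_0,\ldots,q'_D)$, of which there are at most $(\delta^{-2}+1)^{D+1}$. Set
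$$
f_g(z)=\sum_{a=0}^D\frac{q'_a}{q'_0}z^a,\qquad \nu_g=(q'_0)^M\int_{\{s:\,q'(s)=g\}}\theta(s)\rho(s)ds .
$$
These reproduce $w'$, and both $w$ and $w'$ vanish on columns with an entry above $D$. So \eqref{model} holds. Also $\bar\nu\le(1+\delta^2)^M\Phi_j/\delta\le2\Phi_j/\delta$, which proves item 1.

\subsubsection{The cover for class (B)}
For $a\in[D]$ the coefficient $f_{g,a}$ lies in $[\delta^2/2,\,2/\delta^2]$. Write $f_{g,a}=c_a(1+v_a)$, where $c_a$ is an integer power of $5/4$ and $0\le v_a<1/4$. Call $(c_1,\ldots,c_D)$ the box of $g$. There are $b=O_D(\log^D(1/\delta))$ boxes. A product of factors from a single box equals $P_v(1,c_1z,\ldots,c_Dz^D)$.

Let $K$ be the least integer with $4(T+1)^{D+1}2^{-K}\le\eta/(2b)$. Given a product of at most $T$ factors, record for each box the integers $\lfloor4^K\sum_kv_k^\beta\rfloor$, $|\beta|\le K$, where $k$ runs over the factors in that box. The entry $\beta=0$ determines the number of these factors.

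Suppose that two products have the same record. By Proposition~\ref{match}, in each box their coefficients agree up to a relative error $\eta/(2b)\le1/2$. The two subproducts from that box are then within $\Delta$-distance $\eta/b$. By \eqref{contract}, the two products are within distance $\eta$. Counting records,
$$
\log Q(T,\eta)\le b\,(K+1)^D\log(4^KT+1).
$$
Since $K=O_D(\log(2bT/\eta))$, item 2 follows.

\subsubsection{The model for class (ID)}
Here $w(\ba)=\omega_{|\ba|}\prod_ih_{a_i}$, and $h_c\ge1/c!$. So $\omega_c$ is finite and positive for $c\ge1$, and $\omega_1\le\Phi_j$. By log-convexity, $1/\kappa\le\omega_{c+1}/\omega_c\le\kappa$ for $c\in[n]$.

Put $\theta=\eps/(3n)$ and $\delta=\theta/\kappa$. Start from the image of $h(u(s))^{-M}\rho(s)ds$ under $u$, whose moments are the $\omega_c$. We make three changes, and track the moments of orders $c\in[n]$.
\begin{enumerate}
\item Discard the mass above $1/\delta$. This lowers the $c$th moment by at most $\delta\omega_{c+1}\le\theta\omega_c$.
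\item Replace the mass below $\delta$ by an atom at $\delta$ with the same first moment. For $c\ge2$ this raises the $c$th moment, by at most $\delta^{c-1}\omega_1\le\theta\omega_c$.
\item Round each point down to the grid $\{\delta(1+\theta/n)^k:k\ge0\}$. This multiplies the $c$th moment by a factor in $[e^{-\theta},1]$.
\end{enumerate}
The resulting measure $\sum_u\nu_u\delta_u$ has moments within a factor $e^{3\theta}=e^{\eps/n}$ of $\omega_1,\ldots,\omega_n$. Take the grid points as types, with the formal series $f_u(z)=h(uz)$. Then \eqref{model} holds. There are $O((n/\theta)\log(1/\delta))$ types, and $\bar\nu\le\omega_1/\delta\le\Phi_j/\delta$. This proves item 1.

\subsubsection{The cover for class (ID)}
The empty product forms a set by itself. Any other product has the form
$$\prod_kh(u_kz)=\exp\Big(\sum_i\chi_i\,\sigma_iz^i\Big),\qquad \sigma_i=\sum_ku_k^i .$$
Its coefficients up to $z^n$ are polynomials in $\sigma_1,\ldots,\sigma_n$ of degree at most $n$, with nonnegative coefficients. So it suffices to determine each $\log\sigma_i$, $i\in[n]$, to within $\eta/n$. Record $u_*=\max_ku_k$, and write $u_k=u_*e^{-y_k}$. Since $\sigma_i/u_*^i=\sum_ke^{-iy_k}\ge1$, it suffices to determine these sums to within an additive $\eta/n$.

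For an integer $K\ge1$ let $y_-=2^{-K}/n$, and let $b$ be the least integer with $2^by_-\ge K$. If $y<y_-$, then $e^{-iy}$ is within $2^{-K}$ of one. If $y\ge2^by_-$, it is within $2^{-K}$ of zero. The remaining range consists of $b$ intervals of the form $[2c/3,4c/3)$. On such an interval write $y=c(1+v)$, with $|v|\le1/3$. The function $v\mapsto e^{-ic(1+v)}$, in which $i\in[n]$ is an integer, has modulus at most one on the complex unit disc. So its Taylor coefficients have modulus at most one, and truncation at degree $K$ causes an error of at most $2^{-K}$.

Record the number of $y_k$ below $y_-$. For each interval, record the integers $\lfloor4^K\sum_kv_k^m\rfloor$, $0\le m\le K$, summing over the points in that interval. For two products with the same record, the sums $\sum_ke^{-iy_k}$ differ by at most
$$2T2^{-K}+b(K+1)4^{-K}.$$
As $b=O(K+\log n)$, this is at most $\eta/n$ for some $K=O(\log(2nT/\eta))$. The number of records is at most $|\cG|(T+1)(2\cdot4^KT+1)^{b(K+1)}$, which gives item 2 with exponent $3$.\qed

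\subsection{The remainder of Theorem~\ref{main}, and Corollary~\ref{standard}}
Insert the models of Proposition~\ref{models} into Proposition~\ref{engine}. Since $\nu/\Phi\le\max_j\bar\nu_j/\Phi_j$, both $T$ and $1/\eta$ are at most $(\cN/\eps)^{O_D(1)}$. Hence $\log Q=O_D(\log^{2D+1}(\cN/\eps))$. Taking $\eps=1/8$ proves item 2 of the theorem, and replacing $\eps$ by $\eps/8$ proves item 3. The last assertion of the theorem follows from Proposition~\ref{known} and \eqref{target}.\qed

\medskip
For the corollary we must show that $\cN\le N^{O(1)}$. Constants now depend on the model.

\emph{The bound on $\Lambda$.} We have $\int\pi_j\rho_j\le\Phi_j\le M_j\int\pi_j\rho_j$, so $c\le\Phi\le CN$. Let $H$ have density $\lambda^ne^{-\lambda\Phi}\tau_0(\lambda)/V_n$. Then $\Lambda=\Phi\,\mathbb EH$, and Jensen's inequality gives $e^{\Lambda/2}\le\Psi_0^{(n)}(\Phi/2)/V_n$. Fix $0<\lambda_1<\lambda_2$ with $\int_{\lambda_1}^{\lambda_2}\tau_0>0$. Then
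$$
\Psi_0^{(n)}(\Phi/2)\le\max\{1,n!(2/c)^n\}\int\min(1,\lambda)\tau_0(\lambda)d\lambda,\qquad
V_n\ge\lambda_1^ne^{-\lambda_2\Phi}\int_{\lambda_1}^{\lambda_2}\tau_0 .
$$
Hence $\Lambda=O(N\log N)$.

\emph{Binomial scores, including Bernoulli.} If $DM=1$ then $\kappa=1$. Otherwise
$$w(\ba)=I_{|\ba|}\prod_i\binom D{a_i},\qquad I_k=\int s^k(1-s)^{DM-k}\rho(s)ds.$$
By log-convexity, all ratios $I_{k+1}/I_k$ lie between $I_2/I_1$ and $I_{DM}/I_{DM-1}$. Both $I_1$ and $I_{DM}$ are at most $\int s\rho<\infty$. The lower bound on $\rho$ and the beta integral show that $I_2$ and $I_{DM-1}$ are at least $cM^{-b-3}$. Changing one entry changes $|\ba|$ by at most $D$, so $\kappa\le CM^{D(b+3)}$.

\emph{Negative binomial scores.} Here $\omega_k=\varsigma^k\int s^k(1-s)^{\varsigma M}\rho(s)ds$. Thus $\omega_{n+1}/\omega_n\le\varsigma$, $\omega_1\le C$ and $\omega_2\ge cM^{-b-3}$. So $\kappa\le CM^{b+3}$.\qed

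\subsection{Proof of Theorem~\ref{hard}}
\subsubsection{Vertex cover}
Number the edges of the graph by $[E]$ and its non-isolated vertices by $[m]$, so that $m\le2E$. For each vertex $v$ put $p_v(0)=1/2$, and put $p_v(E+e)=1/(2\deg v)$ for each edge $e$ at $v$. Take $M=E+E^3$ customers. Customer $e\le E$ has count $E+e$, and the others have count zero. Then $n\le2E^2$, and the input has length $E^{O(1)}$.

Every nonzero score exceeds $E$, and every count is at most $2E$. So in an array of positive weight, row $e\le E$ has exactly one nonzero entry, namely $E+e$. There are at most $E^E$ such arrays. A column made of these entries has positive weight if and only if its edges share a vertex. The least possible number of columns is therefore the vertex cover number $x_*$.

By \eqref{tab}, a positive column weight lies in $[2^{-M}(2E)^{-E-1},\,2^{-M}]$, and $V_x/x!\in[E^{-1}2^{-E},1]$ for $x\le E$. Compare all arrays having more than $x_*$ columns with a single array having $x_*$ columns. This gives
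$$
\mathbb P(X>x_*\,|\,\bn)\le\frac{E^E\,2^{-M(x_*+1)}}{E^{-1}2^{-E}\,2^{-Mx_*}(2E)^{-E(E+1)}}=2^{-M}e^{O(E^2\log E)}\longrightarrow0 .
$$
For large $E$, the output of the approximate sampler thus has $x_*$ columns with probability at least $2/3$. Small graphs are solved directly.\qed

\subsubsection{Clique}
Let the graph have vertex set $[q]$ and at least one edge. By adding universal vertices we may assume that $k\ge4$ is even. Below, $c$ and $C$ denote positive constants computable from $k$. We assume that $q$ exceeds such a constant, since smaller graphs can be searched exhaustively.

\emph{A labelling problem.} We begin with a standard encoding of cliques. Let $\Gamma$ be the cubic graph whose $h=k(k-1)$ nodes are the pairs $(i,j)$ of distinct elements of $[k]$. For each $i$, the nodes $(i,\cdot)$ form a cycle of odd length $k-1$. In addition, $(i,j)$ is joined to $(j,i)$. Number the edges of $\Gamma$ by $[E]$, where $2E=3h$, and orient them arbitrarily.

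A \emph{type} is a node $(i,j)$ together with an ordered pair $(u,u')$ of adjacent vertices of the input graph. There are $m\le hq^2$ types. A type assigns labels $\ell_e\in[q^2]$ to the three edges at its node. The two cycle edges receive $u$. The third edge receives a number encoding $(u,u')$ if $i<j$, and encoding $(u',u)$ if $i>j$.

A word of types is a \emph{solution} if it contains exactly one type at each node, and the two labels on every edge agree. In a solution, $u$ takes a constant value $u_i$ around the $i$th cycle, and $u_i$ is adjacent to $u_j$ for $i\ne j$. Conversely, a $k$-clique gives a solution.

\emph{The scores.} Put $\zeta_e=1+e/E$. Give each type the law on $\{0,1,2,3\}$ with generating function
$$
\prod_e\frac{z+\xi_e}{1+\xi_e},\qquad \xi_e=\zeta_e\pm\ell_eq^{-5}.
$$
The product is over the three edges at its node, and the sign is positive exactly when the edge leaves the node. We have $|\xi_e-\zeta_e|\le q^{-3}\le1/(2E)$, so $\xi_e\in[1,3]$. All four probabilities are then at least $1/64$, and hence $\kappa\le64$.

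Let $P_\bv$ be the product of the generating functions in a word $\bv$, and put
$$P_*(z)=\prod_{e=1}^E\Big(\frac{z+\zeta_e}{1+\zeta_e}\Big)^2.$$
With $\|\cdot\|$ the $\ell_1$ norm of the coefficients, we claim that
\begin{equation}\label{gap}
\|P_\bv-P_*\|\le Cq^{-6}\ \text{ if $\bv$ is a solution},\qquad \|P_\bv-P_*\|\ge cq^{-5}\ \text{ otherwise.}
\end{equation}
In a solution, edge $e$ contributes $(z+\zeta_e)^2-\ell_e^2q^{-10}$ before normalization. This gives the first bound.

For the second, suppose first that $\bv$ does not have length $h$. If it is shorter, $P_\bv$ gives no mass to $2E$, while $P_*$ gives at least $3^{-2E}$. If it is longer, $P_\bv$ gives mass at least $4^{-2E-1}$ to values above $2E$, while $P_*$ gives none.

So let the length be $h$. The polynomial $P_*$ and its derivative vanish at each $-\zeta_e$, and both polynomials have degree $2E$. Hence
$$|P_\bv(-\zeta_e)|+|P_\bv'(-\zeta_e)|\le C\|P_\bv-P_*\|.$$
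Let $R_e$ be $P_\bv$ divided by those of its factors $z+\xi_e$ that belong to edge $e$. The other roots are at distance at least $1/(2E)$ from $-\zeta_e$, so $|R_e(-\zeta_e)|\ge c$ and $|R_e'(-\zeta_e)|\le C$.

If some edge $e$ contributes no factor, then $|P_\bv(-\zeta_e)|\ge c$. If it contributes one, then $|P'_\bv(-\zeta_e)|\ge c-Cq^{-3}$. Otherwise every edge contributes exactly two, since there are $2E$ factors in all. The multiplicities of adjacent nodes then add up to two, and the odd cycles force every multiplicity to equal one. As $\bv$ is not a solution, some edge $e$ has labels $\ell\ne\ell'$. For this edge,
$$
|P_\bv'(-\zeta_e)|=\big|(\ell-\ell')q^{-5}R_e(-\zeta_e)-\ell\ell'q^{-10}R_e'(-\zeta_e)\big|\ge cq^{-5}-Cq^{-6}.
$$
This proves \eqref{gap}.

\emph{The data.} Take $M=q^{11}$ counts in $\{0,\ldots,2E\}$ whose empirical law $\hat P$ satisfies $\|\hat P-P_*\|\le C/M$. At least one count then equals $2E$. Up to a factor that does not depend on $\bv$, the likelihood $\prod_i[z^{n_i}]P_\bv$ equals $\exp\{-M\,\mathrm{KL}(\hat P\|P_\bv)\}$.

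For a solution, $P_\bv$ gives mass at least $4^{-2E}$ to each of $0,\ldots,2E$. Bounding KL by the chi-square divergence and using \eqref{gap} gives $M\,\mathrm{KL}\le C/q$. For every other word, Pinsker's inequality and \eqref{gap} give $M\,\mathrm{KL}\ge cq$.

Now use the padded arrays of Step 1 in Appendix~\ref{app:engine}, with $T=\infty$, $\nu_v=p_v(0)^M/m$ and $f_{v,a}=p_v(a)/p_v(0)$. Then $w'=w$, $V_x'=V_x$ and $\Phi+\nu=1$. By \eqref{reduce}, a padded array drawn in proportion to \eqref{padded} reduces to an array with law \eqref{target}. Given that array, the types of its columns $\ba$ are independent, with probabilities proportional to $\prod_ip_v(a_i)$. Summing \eqref{padded} over the matrices, a word of length $t$ has weight
$$\frac1{t\,2^tm^t}\prod_i[z^{n_i}]P_\bv .$$
The prefactors of all nonempty words add up to $\log2<1$. So if a solution exists, the word fails to be a solution with probability at most $h(2m)^he^{C/q-cq}$. This tends to zero as $q$ grows. When the word is a solution no column is zero, because some row has sum $3h$.

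The algorithm is now as follows. Run the approximate sampler, draw a type for each column as above, and accept if these types form a solution. It never accepts when there is no $k$-clique. When there is one, it accepts with probability at least $3/4-o(1)\ge2/3$. The input to the sampler has length at most $Cq^{12}$, which gives the stated time bound.\qed

\end{document}
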